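\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hE}{\widehat{E}_2}
\newcommand{\tM}{\widetilde{M}}

\newtheorem{Theorem}{Theorem}[section]
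\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[Intersection numbers on K3 fibrations]{Intersection numbers on K3 fibrations and the Harvey--Moore formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a regularized theta lift of the Noether--Lefschetz modular form of a K3 fibration computes its triple intersection numbers and its second Chern class, up to twists by the class of a fiber. This proves the prediction of heterotic/type IIA duality for the classical terms of the Gromov--Witten potentials, for all polarizing lattices and for fibers with at most rational double points. We deduce the automorphic behavior of the potentials in genus zero and one, and a formula with class number coefficients for a tautological divisor on the moduli space of K3 surfaces.
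\end{abstract}

\maketitle

\section{Introduction}

The duality between heterotic and type IIA strings \cite{KV} predicts that the Gromov--Witten potentials of a K3 fibered Calabi--Yau threefold, restricted to curves in the fibers, can be read off from regularized theta lifts. Harvey and Moore \cite{HM} evaluated such lifts and found a sum of polylogarithms together with a cubic polynomial. The polylogarithms should count curves, and the polynomial should give the intersection form and the second Chern class of the threefold. The enumerative half of this prediction is now a theorem, by work of Maulik and Pandharipande \cite{MP}, Klemm, Maulik, Pandharipande and Scheidegger \cite{KMPS}, and Pandharipande and Thomas \cite{PT}. The half about intersection numbers has been worked out in examples, see \cite{HM,HeM,Kawai}. Enoki and Watari \cite{EW} formulated it for arbitrary Picard lattices and used it to study the diffeomorphism types of K3 fibered threefolds. As far as we know, no general proof has been given.

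Here we prove this second half for all K3 fibrations over a curve whose fibers have at most rational double points. The total space need not be Calabi--Yau. For lattices of rank one the result amounts to an identity in the Picard group of the moduli space of polarized K3 surfaces, with coefficients taken from a mock theta function. We first describe the general statement and then turn to this identity.

\subsection{The cubic form of a K3 fibration}

Let $M$ be an even lattice of signature $(1,n)$ with $n\geq0$. We write $Q(J)=\frac12(J,J)$, and $|J|=\sqrt{(J,J)}$ if $Q(J)>0$. Let $\pi:X\to B$ be a regular K3 fibration polarized by $M$, in the sense of Definition~\ref{def fibration}. Thus $X$ is a compact complex threefold, $B$ is a curve, and every $J\in M$ defines a line bundle $L_J$ on $X$ of degree $(J,J)$ on the fibers. We extend $J\mapsto L_J$ linearly, and we let $\cN\subset M\otimes\R$ be the cone of classes of positive norm which are nef on all fibers.

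The Noether--Lefschetz numbers of $\pi$ are the coefficients of a vector-valued modular form. Dividing it by the discriminant function gives a weakly holomorphic modular form $f_X$ of weight $-(n+3)/2$ for the Weil representation of $M$. Let $\hE$ be the non-holomorphic Eisenstein series of weight $2$. The product $\hE f_X$ has the weight of the Siegel theta function $\Theta_M(\tau,z)$, so we may form the theta lift
\[
\Phi_M(\hE f_X,z)=\lim_{R\to\infty}\int_{\cF_R}\big\langle \hE(\tau) f_X(\tau),\Theta_M(\tau,z)\big\rangle\, v^{\frac{1-n}{2}}\frac{du\,dv}{v^2}.
\]
Here $\tau=u+iv$, the vector $z\in M\otimes\R$ has length one, and $\cF_R$ is the part $v\leq R$ of the usual fundamental domain for $\SL_2(\Z)$. Our main result reads as follows.

\begin{Theorem}\label{thm main}
For all $J\in\cN$ we have
\[
L_J^3-\frac{Q(J)}{4}\,c_2(X)\cdot L_J=-\frac{Q(J)^{3/2}}{16\pi}\,\Phi_M\big(\hE f_X,J/|J|\big).
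\]
\end{Theorem}

\begin{Remark}
If we add $\ell(J)$ times a fiber to $L_J$, where $\ell$ belongs to the dual lattice $M'$, then $L_J^3$ grows by $6Q(J)\ell(J)$ and $c_2(X)\cdot L_J$ grows by $24\ell(J)$, while $f_X$ stays the same. The left-hand side in the theorem is the combination which is insensitive to this change. It follows that $f_X$ and the class of $c_2(X)$ in the finite group $M'/24M'$ determine the cup product and the second Chern class on the group generated by the $L_J$ and a fiber.
\end{Remark}

In order to state the prediction of Harvey and Moore in its original form, assume that $\cN$ has non-empty interior $\cN^\circ$. For $\beta\in M'$ let $c(\beta)$ and $\tilde c(\beta)$ be the coefficients of $q^{Q(\beta)}\e_{\beta+M}$ in $f_X$ and in $E_2f_X$. We write $\beta>0$ if $\beta$ is positive on $\cN^\circ$. For $t\in M\otimes\C$ with $y=\im(t)\in\cN^\circ$ and $Q(y)$ large we put $q^\beta=e^{2\pi i(\beta,t)}$ and
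\begin{align*}
F_0(t)&=\frac{(2\pi i)^3}{6}L_t^3+\frac{c(0)}{2}\zeta(3)+\sum_{\beta>0}c(\beta)\Li_3(q^\beta),\\
F_1(t)&=-\frac{2\pi i}{24}\,c_2(X)\cdot L_t+\frac1{12}\sum_{\beta>0}\tilde c(\beta)\Li_1(q^\beta).
\end{align*}
If $X$ is projective, $M$ contains a relatively ample class, and the fibers are at most nodal, then the sums over $\beta$ are the generating series of the Gromov--Witten invariants of fiber classes in genus zero and one. This follows from \cite{MP,KMPS,PT}, see also the last section of \cite{OW}. On the heterotic side one considers the theta lift $\Phi_{\tM}(\hE f_X,t)$ for the lattice $\tM=M\oplus U$ of signature $(2,n+1)$, where $U$ is the hyperbolic plane. It is called the gravitational threshold correction.

\begin{Theorem}\label{thm threshold}
Let $D_y$ denote the holomorphic derivative in the direction $y$. For $t$ as above we have
\[
\Phi_{\tM}(\hE f_X,t)=48\re F_1-\frac{6}{\pi^2Q(y)}\re\big(F_0-iD_yF_0\big)-\tilde c(0)\big(\log(4\pi Q(y))+\Gamma'(1)\big).
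\]
\end{Theorem}

The Fourier expansion of the left-hand side is known from \cite{HM,Bo98}. What is new is the identification of its polynomial part with the intersection numbers of $X$. As a consequence, a combination of $F_1$ and the Laplacian of $F_0$ is the logarithm of a Borcherds product (Theorem~\ref{thm product}), and $F_0$ transforms with weight $-2$ up to explicit polynomials (Theorem~\ref{thm monodromy}).

Let us indicate how Theorem~\ref{thm main} is proved. The formula for the change of $L_J^3$ and $c_2(X)\cdot L_J$ under a flop agrees with the singularity of the theta lift along a wall. Matching the wall crossing of a geometric invariant with that of a theta lift is familiar from Donaldson theory, see \cite{MW} and \cite{Bo98}, Section~15. If $M$ is anisotropic of rank two, the difference of the two sides is then a periodic solution of a differential equation which has no periodic solutions except zero. To get from there to all lattices we evaluate the lift at rational points by means of a mock theta function, as Bruinier and Schwagenscheidt do in \cite{BS}. This turns the theorem into the vanishing of a single divisor class on the moduli space of K3 surfaces of degree $2Q(J)$. The rank two case shows that this class vanishes on many Noether--Lefschetz divisors, and the Hodge index theorem does the rest.

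\subsection{Polarizations of degree $2p$}

Let $\cM_{2d}$ be the moduli space of polarized K3 surfaces of degree $2d$, with Hodge class $\lambda$. Marian, Oprea and Pandharipande \cite{MOP} introduced the classes $\kappa_{3,0}=\pi_*(L^3)$ and $\kappa_{1,1}=\pi_*(L\cdot c_2(T_\pi))$ on it. The combination
\[
\gamma=\kappa_{3,0}-\frac d4\,\kappa_{1,1}
\]
does not depend on the choice of the universal polarization $L$. Theorem~\ref{thm universal} expresses $\gamma$, for every $d$, through the Heegner divisors $Z(m,r)$ with $r\in\Z/2d\Z$, which we recall in Section~\ref{sec heegner}. When $d$ is a prime, the coefficients are Hurwitz class numbers $H(N)$.

\begin{Theorem}\label{thm prime}
Let $p$ be a prime, and let $D_r$ be the least positive residue of $r^2$ modulo $4p$. In $\Pic(\cM_{2p})\otimes\Q$ we have
\[
4\gamma=7p\,H(4p)\,\lambda-\frac{p(p+1)}{12}Z(1,0)+\sum_{r=1}^{2p-1}(2D_r-7p)\,H(4p-D_r)\,Z\Big(\frac{D_r}{4p},r\Big).
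\]
\end{Theorem}

For instance, a Lefschetz pencil of quartics has $\deg\lambda=1$ and $108$ nodal members, and it misses the other divisors in the formula. We obtain $4\deg\gamma=14-54=-40$, in accordance with a direct computation, see Example~\ref{ex pencils}.

It was known that $\gamma$ is a combination of Noether--Lefschetz divisors, since these span the rational Picard group by a theorem of Bergeron, Li, Millson and Moeglin \cite{BLMM}. Relations in low degree can be found in \cite{MOP}. Pandharipande and Yin \cite{PY} constructed relations for all $\kappa$ classes from the WDVV and Getzler relations, with coefficients built from reduced Gromov--Witten invariants. Farkas and Rim\'anyi \cite{FR} represented combinations of $\gamma$ and $\lambda$ by degeneracy loci. The expression by class numbers appears to be new.

\medskip

The paper has three further sections. Section~\ref{sec prelim} fixes the notation for modular forms, Heegner divisors and K3 fibrations. Section~\ref{sec main} contains the proof of Theorem~\ref{thm main}. In Section~\ref{sec appl} we derive Theorem~\ref{thm threshold}, its consequences for the potentials, and Theorem~\ref{thm prime}.

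\section{Preliminaries}\label{sec prelim}

In what follows $M$ is an even lattice of signature $(1,n)$ with $n\geq0$, and $k=(1-n)/2$. We fix a component $\cC$ of the set of vectors of positive norm in $M\otimes\R$ and put $\cH=\{z\in\cC:|z|=1\}$. This is hyperbolic $n$-space, and it is a point if $n=0$.

\subsection{Vector-valued modular forms}

For an even lattice $K$ let $\rho_K$ be the Weil representation of $\Mp_2(\Z)$ on $\C[K'/K]$, with the conventions of \cite{Bo98}. The standard basis is denoted by $\e_\mu$. We write $\langle F,G\rangle=\sum_\mu F_\mu\overline{G_\mu}$ and $F\cdot G=\sum_\mu F_\mu G_\mu$. Further, $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $\Delta=q-24q^2+\dots$, $E_2=1-24q-\dots$, and $\hE=E_2-3/(\pi v)$. The raising and lowering operators and the Laplacian are
\[
\mathsf R_k=2i\frac{\partial}{\partial\tau}+\frac kv,\qquad \mathsf L=-2iv^2\frac{\partial}{\partial\overline\tau},\qquad \Delta_k=-\mathsf R_{k-2}\mathsf L .
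\]

Let $\cA_M$ be the space of functions $F=F^{(0)}+F^{(1)}/v$ which transform with weight $k$ for $\rho_M$, where $F^{(0)}$ and $F^{(1)}$ are holomorphic on the upper half-plane and meromorphic at $\infty$. For $\beta\in M'$ we let $a_j(\beta)$ be the coefficient of $q^{Q(\beta)}\e_{\beta+M}$ in $F^{(j)}$. It is even in $\beta$, it vanishes if $Q(\beta)$ is very negative, and it is $O(e^{C\sqrt{|Q(\beta)|}})$ for some $C$.

Let $f$ be a weakly holomorphic modular form of weight $k-2=-(n+3)/2$ for $\rho_M$. Then
\[
\vartheta f=q\frac{df}{dq}+\frac{n+3}{24}E_2f,\qquad \partial f=q\frac{df}{dq}+\frac{n+3}{8\pi v}f=-\frac1{4\pi}\mathsf R_{k-2}f
\]
belong to $\cA_M$, and
\begin{equation}\label{eq decomposition}
\hE f=\frac{24}{n+3}(\vartheta f-\partial f),\qquad \Delta_k\vartheta f=0,\qquad \Delta_k\partial f=-\frac{n+3}{2}\,\partial f .
\end{equation}

\subsection{Siegel theta functions and rational points}\label{sec theta}

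If $K$ has signature $(b^+,b^-)$ and $z\subset K\otimes\R$ is a maximal positive definite subspace, we put
\[
\Theta_K(\tau,z)=v^{b^-/2}\sum_{\beta\in K'}e\big(Q(\beta_z)\tau+Q(\beta_{z^\perp})\overline\tau\big)\e_{\beta+K}.
\]
This function has weight $(b^+-b^-)/2$ for $\rho_K$. For $K=M$ we identify $z\in\cH$ with the line that it spans.

Let $J\in M\cap\cC$ be primitive with $Q(J)=d$. Put $P=\Z J$ and $N=M\cap J^\perp$. We identify $P'/P$ with $\Z/2d\Z$, so that $\Theta_P$ becomes $\theta_d=\sum_{r\in\Z}q^{r^2/4d}\e_r$. To a form $F$ for $\rho_M$ we attach the form $F_J$ for $\rho_P$ with components
\begin{equation}\label{eq contraction}
(F_J)_\alpha=\sum_{\sigma\in N',\ \alpha+\sigma\in M'}F_{\alpha+\sigma}\,q^{-Q(\sigma)}\qquad(\alpha\in P').
\end{equation}
Its weight exceeds that of $F$ by $n/2$. Decomposing $\beta=\alpha+\sigma$ in the definition of $\Theta_M$, as in \cite{BS}, Section~2.5, we find
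\begin{equation}\label{eq splitting}
\langle F,\Theta_M(\tau,J/|J|)\rangle\,v^{k}=\langle F_J,\theta_d\rangle\,v^{1/2}.
\end{equation}

The operator $\xi=2iv^{3/2}\overline{\partial/\partial\overline\tau}$ is surjective on harmonic Maass forms \cite{BF}. Hence we can fix a harmonic Maass form $\widehat H_d$ of weight $3/2$ for the dual of $\rho_P$ with
\begin{equation}\label{eq shadow}
\xi\widehat H_d=-\frac{\sqrt d}{8\pi}\,\theta_d .
\end{equation}
Its holomorphic part $H_d$ is a mock theta function. It may have a pole at $\infty$. Explicit choices are constructed in \cite{BS17}.

\subsection{Heegner divisors}\label{sec heegner}

Suppose that $M$ is a primitive sublattice of the K3 lattice $\Lambda$, and let $T=M^\perp$. We identify $M'/M$ with $T'/T$ in such a way that $\beta+\eta\in M'\oplus T'$ lies in $\Lambda$ if and only if $\beta$ and $\eta$ have the same class. Let
\[
\cD_T=\{[\omega]\in\PP(T\otimes\C):(\omega,\omega)=0,\ (\omega,\overline\omega)>0\},
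\]
let $\Gamma_T$ be the group of isometries of $\Lambda$ fixing $M$ pointwise, and put $\cM_M=\Gamma_T\backslash\cD_T$. For $M=\Z J$ with $Q(J)=d$ this is $\cM_{2d}$. The tautological line bundle on $\cD_T$ defines the class $\lambda\in\Pic(\cM_M)\otimes\Q$. For $\mu\in M'/M$ and positive $m\in Q(\mu)+\Z$, the invariant divisor
\[
Z(m,\mu)=\sum_{\eta\in T+\mu,\ Q(\eta)=-m}\eta^\perp
\]
on $\cD_T$ defines another such class. If $\mu=-\mu$, then $\eta$ and $-\eta$ are both counted. We put $Z(0,0)=-\lambda$, and $Z(m,\mu)=0$ for all other pairs with $m\leq0$. By the theorems of Kudla--Millson \cite{KM} and Borcherds \cite{Bo99}, the degree of
\[
\bZ_M=\sum_{m,\mu}Z(m,\mu)\,q^m\e_\mu
\]
on any complete curve $B\to\cM_M$ is a holomorphic modular form of weight $(21-n)/2$ for $\rho_M$, compare \cite{MP}, Section~4. Therefore
\[
f_B=\Delta^{-1}\deg_B\bZ_M
\]
is weakly holomorphic of weight $k-2$, with rational coefficients. If $c(\beta)$ and $\tilde c(\beta)$ are the coefficients of $q^{Q(\beta)}\e_{\beta+M}$ in $f_B$ and $E_2f_B$, then
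\begin{equation}\label{eq polar}
c(\beta)=\tilde c(\beta)=\deg_BZ(1+Q(\beta),\beta)\qquad\text{for }Q(\beta)<0.
\end{equation}

A primitive vector $J\in M\cap\cC$ with $Q(J)=d$ induces a morphism $\iota_J:\cM_M\to\cM_{2d}$. With the notation of \eqref{eq contraction} we have the pullback formula
\begin{equation}\label{eq pullback}
\Delta^{-1}\deg_B\iota_J^*\bZ_{\Z J}=(f_B)_J .
\end{equation}
Indeed, let $\alpha\in P'$ and write a vector of $(\Lambda\cap J^\perp)'$ in the class of $\alpha$ as $\sigma+\eta$. Then $\sigma\in N'$, $\alpha+\sigma\in M'$, and $\eta\in T'$ lies in the class of $\alpha+\sigma$. If $\eta\neq0$, the divisor $(\sigma+\eta)^\perp$ cuts out $\eta^\perp$ on $\cD_T$, which is empty unless $Q(\eta)<0$. If $\eta=0$, it contains $\cD_T$ and contributes its normal bundle, which is $-\lambda$.

\subsection{K3 fibrations and the class $\gamma$}

We use the standard facts on K3 surfaces and their periods as presented in \cite{Huy}.

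\begin{Definition}\label{def fibration}
A \emph{regular K3 fibration} is a holomorphic map $\pi:X\to B$ from a compact complex manifold of dimension three onto a compact Riemann surface, all of whose fibers are K3 surfaces with at most rational double points. A \emph{polarization by $M$} is a homomorphism $M\to\Pic(X)$, $J\mapsto L_J$, which induces a primitive isometric embedding of $M$ into the second cohomology of a smooth fiber, and for which $L_J$ is nef on all fibers for some $J\in M\cap\cC$.
\end{Definition}

After a finite base change, the singularities of the fibers can be resolved simultaneously \cite{Br}. Hence there is a period map $B\to\cM_M$, and $\deg_B\lambda=\deg\pi_*\omega_{X/B}$. We put $f_X=f_B$ and
\[
\gamma_X(J)=L_J^3-\tfrac14Q(J)\,c_2(X)\cdot L_J .
\]
The cone $\cN$ is cut out of $\cC$ by the inequalities $(\beta,J)\geq0$, where $\beta\in M'$ runs through the projections of the classes of $(-2)$-curves in the resolved fibers. Only those with $-1\leq Q(\beta)<0$ impose a condition, and their orthogonal complements form a locally finite family in $\cC$. In particular, the rational points are dense in $\cN$.

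The variety $\cM_{2d}$ is the coarse space of the Deligne--Mumford stack of K3 surfaces with rational double points and a primitive ample class $L$ of degree $2d$. For a family of such surfaces, $U_j=\pi_*L^{\otimes j}$ is locally free of rank $dj^2+2$ when $j\geq1$. The expression
\begin{equation}\label{eq gamma}
2\gamma=(d+2)\,c_1(U_2)-(8d+4)\,c_1(U_1)-(d+2)(2d+1)\lambda
\end{equation}
is unchanged if $L$ is twisted by a line bundle from the base. It therefore defines a class $\gamma\in\Pic(\cM_{2d})\otimes\Q$. By Grothendieck--Riemann--Roch this is the class from the introduction, see \cite{FR}, Section~9. We need the following form of this fact.

\begin{Lemma}\label{lem degree}
If $J\in M\cap\cN$ is primitive, then $\gamma_X(J)=\deg_B\iota_J^*\gamma$.
\end{Lemma}

\begin{proof}
Put $L=L_J$ and $d=Q(J)$. Since $L$ is nef and big on the fibers, its positive powers have no higher direct images, and the sheaves $\pi_*L^{\otimes j}$ are the bundles $U_j$ of the relative ample model. Let $g$ be the genus of $B$. The class $K_X$ is the pullback of a class of degree $2g-2+\deg\lambda$, and $\chi(\cO_X)=2(1-g)-\deg\lambda$. Comparing the Riemann--Roch formulas on $X$ and on $B$ we obtain
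\[
\deg U_j=\frac{j^3}{6}L^3+\frac j{12}\,c_2(X)\cdot L-\frac{dj^2+2}{2}\deg\lambda .
\]
Now insert this into \eqref{eq gamma}.
\end{proof}

\section{The cubic form as a theta lift}\label{sec main}

For $F\in\cA_M$ and $z\in\cH$ we put
\[
\Phi_M(F,z)=\lim_{R\to\infty}\int_{\cF_R}\langle F(\tau),\Theta_M(\tau,z)\rangle\,v^k\frac{du\,dv}{v^2}.
\]
The proof of Theorem~\ref{thm main} has three steps.
\begin{enumerate}
\item We determine the singularities of the lift, a differential equation for it, and its values at rational points.
\item We prove the formula for sufficiently general curves in $\cM_M$, where $M$ is anisotropic of rank two and has no roots.
\item We deduce an identity of divisor classes on $\cM_{2d}$, and pull it back to an arbitrary fibration.
\end{enumerate}

\subsection{Analytic properties of the theta lift}

By a \emph{wall} of $F$ we mean a set $\beta^\perp\cap\cH$ with $\beta\in M'$, $Q(\beta)<0$ and $(a_0(\beta),a_1(\beta))\neq(0,0)$. Let $\Delta_\cH=\operatorname{div}\operatorname{grad}$ be the Laplacian of $\cH$, with $\Delta_\cH=0$ for $n=0$. The first part of the next statement is a special case of \cite{Bo98}, Theorem~6.2. We include the proof because the constants matter.

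\begin{Proposition}\label{prop analytic}
Let $F\in\cA_M$.
\begin{enumerate}
\item The limit $\Phi_M(F,z)$ exists for all $z\in\cH$. For each $z_0\in\cH$ the function
\[
\Phi_M(F,z)+\sum_{\beta\in M',\ (\beta,z_0)=0}\Big(2\sqrt2\,\pi\,a_0(\beta)\,|(\beta,z)|-\frac{8\sqrt2\,\pi^2}{3}\,a_1(\beta)\,|(\beta,z)|^3\Big)
\]
is smooth near $z_0$. In particular, $\Phi_M(F,z)$ is continuous.
\item If $\Delta_kF=\nu F$, then $\Delta_\cH\Phi_M(F,z)=(n-4\nu)\Phi_M(F,z)$ outside the walls.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $x=(\beta,z)$. The summand of $\Theta_M$ belonging to $\beta$ is
\[
\varphi_\beta=v^{n/2}\,e(Q(\beta)\overline\tau)\,e^{-2\pi vx^2}.
\]
The integral over $\cF_1$ is smooth in $z$, and the region $v\geq1$ contributes
\[
\sum_{\beta\in M'}\int_1^\infty\Big(a_0(\beta)+\frac{a_1(\beta)}v\Big)e^{-2\pi vx^2}v^{-3/2}\,dv .
\]
The form $x^2-Q(\beta)$ is positive definite in $\beta$. By the bounds for $a_j(\beta)$, the series converges near $z_0$ together with all its derivatives, once the finitely many non-zero terms with $(\beta,z_0)=0$ are removed. For those terms we use that
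\[
\int_1^\infty e^{-av}v^{-s-1}\,dv-\Gamma(-s)a^s
\]
is an entire function of $a$ for $s=1/2$ and $s=3/2$. With $a=2\pi x^2$, $\Gamma(-1/2)=-2\sqrt\pi$ and $\Gamma(-3/2)=4\sqrt\pi/3$ we get (1).

On $\cH$ we have $\Delta_\cH x=nx$ and $|\operatorname{grad}x|^2=x^2-2Q(\beta)$. Using this, one checks that both $4\Delta_k\varphi_\beta$ and $(n-\Delta_\cH)\varphi_\beta$ are equal to
\[
\Big(n+4\pi v\big((n+1)x^2-2Q(\beta)\big)-16\pi^2v^2x^2\big(x^2-2Q(\beta)\big)\Big)\varphi_\beta .
\]
Hence $\Delta_\cH\Theta_M=(n-4\Delta_k)\Theta_M$. Outside the walls we may differentiate under the integral. Moving $\Delta_k$ from $\Theta_M$ to $F$ produces, up to a constant factor, the boundary term
\[
R^{k-2}\int_0^1\big(\langle \mathsf LF,\Theta_M\rangle-\langle F,\mathsf L\Theta_M\rangle\big)(u+iR)\,du .
\]
The vector $\beta=0$ contributes $O(R^{-1/2})$ to it, and the contribution of the other vectors decays exponentially. This proves (2).
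\end{proof}

Let $f$ be weakly holomorphic of weight $k-2$. By \eqref{eq decomposition} we have, outside the walls,
\begin{equation}\label{eq eigen}
\Delta_\cH\Phi_M(\vartheta f,z)=n\,\Phi_M(\vartheta f,z),\qquad \Delta_\cH\Phi_M(\partial f,z)=3(n+2)\,\Phi_M(\partial f,z).
\end{equation}
We now compute the lift of $\hE f$ at rational points by the method of \cite{BS}, Section~3.3.

\begin{Proposition}\label{prop special}
Let $J\in M\cap\cC$ be primitive with $Q(J)=d$. Then
\[
-\frac{d^{3/2}}{16\pi}\,\Phi_M\big(\hE f,J/|J|\big)=4d\,\CT\big(\vartheta(f_J)\cdot H_d\big),
\]
where $\CT$ is the constant term and $\vartheta(f_J)=q\,df_J/dq+E_2f_J/8$.
\end{Proposition}

\begin{proof}
By \eqref{eq splitting} the lift equals the number $\Phi_P(\hE f_J)$. We apply \eqref{eq decomposition} and \eqref{eq eigen} to the lattice $P$, for which $n=0$. They give $\Phi_P(\partial f_J)=0$ and therefore $\Phi_P(\hE f_J)=8\,\Phi_P(F)$ with $F=\vartheta(f_J)$. Since $F$ is holomorphic, we have
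\[
\mathrm d\big(F\cdot\widehat H_d\,d\tau\big)=-\langle F,\xi\widehat H_d\rangle\,v^{-3/2}\,du\,dv .
\]
Stokes' theorem and \eqref{eq shadow} yield
\[
\Phi_P(F)=-\frac{8\pi}{\sqrt d}\lim_{R\to\infty}\int_0^1(F\cdot\widehat H_d)(u+iR)\,du .
\]
The non-holomorphic part of $\widehat H_d$ is a series in $v^{-1/2}$ and the functions $\Gamma(-1/2,4\pi mv)q^{-m}$ with $m>0$, so it does not contribute to the limit. The holomorphic part contributes $\CT(F\cdot H_d)$.
\end{proof}

\subsection{Anisotropic lattices of signature $(1,1)$}\label{sec rank two}

In this section $M\subset\Lambda$ is primitive of signature $(1,1)$, and we assume that $Q$ takes neither of the values $0$ and $-1$ on $M\setminus\{0\}$. Let $\Gamma\subset\Gamma_T$ be a torsion-free subgroup of finite index.

\begin{Definition}
A morphism from a smooth projective curve $B$ to $\Gamma\backslash\cD_T$ is \emph{transversal} if the following holds. For each local lift $b\mapsto[\omega(b)]\in\cD_T$ and each $\eta\in T'$ with $-1\leq Q(\eta)<0$, all zeros of the function $(\eta,\omega(b))$ are isolated and simple.
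\end{Definition}

Fix a transversal curve $B$. For primitive $J\in M\cap\cC$ we put $G(J)=\deg_B\iota_J^*\gamma$, and we extend $G$ to the rational points of $\cC$ as a homogeneous function of degree three.

\begin{Theorem}\label{thm rank two}
For all rational $J\in\cC$ we have
\[
G(J)=-\frac{Q(J)^{3/2}}{16\pi}\,\Phi_M\big(\hE f_B,J/|J|\big).
\]
\end{Theorem}

The geometric input is a wall crossing formula. We put
\[
w_\beta(J)=(\beta,J)^3+\tfrac12Q(J)(\beta,J),
\]
and we fix $J_0\in M\cap\cC$ which is not orthogonal to any $\beta\in M'$ with $-1\leq Q(\beta)<0$.

\begin{Lemma}\label{lem wall}
There is a cubic form $G_0$ on $M\otimes\R$ such that, for all rational $J\in\cC$,
\[
G(J)=G_0(J)-\sum_{\substack{\beta\in M'\\(\beta,J_0)>0>(\beta,J)}}c(\beta)\,w_\beta(J).
\]
\end{Lemma}

\begin{proof}
The curve $B$ carries a variation of Hodge structure with fiber $\Lambda$, in which $M$ is constant of type $(1,1)$. A \emph{root at $b$} is a vector $\delta$ of type $(1,1)$ in the fiber at $b\in B$ with $Q(\delta)=-1$. Write $\delta=\beta+\eta$ with $\beta\in M'$ and $\eta\in T'$. We have $\eta\neq0$ by the assumption on $M$, so $Q(\eta)<0$ and $Q(\beta)>-1$. If $Q(\beta)\leq0$, then $(\delta,\omega)$ has a simple zero at $b$ by transversality. Together with \eqref{eq polar} this shows:
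\begin{equation}\label{eq count}
\text{if $Q(\beta)<0$, there are exactly $c(\beta)$ pairs $(b,\delta)$ for which $\delta$ projects to $\beta$.}
\end{equation}
For $Q(\beta)=-1$ both numbers vanish, since $\beta\notin M$.

We first realize the variation by a smooth family, following \cite{BR}. The set $\Sigma$ of points of $B$ with a root orthogonal to $J_0$ is finite. For $b\in B$ choose a marked K3 surface with period $\omega(b)$ on which $J_0$ is nef. This is possible by the surjectivity of the period map and the action of $-1$ and of the Weyl group. Pulling back its universal deformation, we get a marked family over a disc around $b$. We shrink the disc until it contains no point of $\Sigma\setminus\{b\}$ and $J_0$ is nef on all fibers. The latter can be achieved because a multiple of $J_0$ is globally generated on the central fiber and has no higher cohomology. Over the intersection of two such discs $J_0$ is ample. By the Torelli theorems, the two families are then related by a unique isomorphism respecting the markings. So the families glue to a smooth K3 fibration $X\to B$. As $H^2(B,\cO_B^*)=0$, the classes in $M$ lift to $\Pic(X)$. We put $G_0=\gamma_X$.

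Let $J\in M\cap\cC$ be primitive. Let $I(X)$ be the set of pairs $(b,\delta)$ such that $\delta$ is an effective root on $X_b$ with $(\delta,J)<0$. By the choice of $J_0$, these are the pairs whose projection satisfies $(\beta,J_0)>0>(\beta,J)$. For such a pair $-1<Q(\beta)<0$, and $\beta^\perp$ meets the segment from $J_0$ to $J$. Hence $I(X)$ is finite.

Suppose that $I(X)$ is not empty. Then some fiber $X_b$ contains a $(-2)$-curve $C$ with $a=L_J\cdot C<0$. Its normal bundle in $X$ is an extension of $\cO$ by $\cO(-2)$. If the extension were split, $C$ would deform over the first order neighborhood of $b$, and $([C],\omega)$ would have a multiple zero. Hence the normal bundle is $\cO(-1)^{\oplus2}$, and we can flop $C$. The result $X^+\to B$ is the elementary modification of \cite{BR}. It is a smooth K3 fibration with the same variation of Hodge structure. Its set of effective roots at $b$ is the image of the old one under the reflection in $[C]$, that is, $[C]$ is replaced by $-[C]$ and the rest of the set is preserved. Therefore $I(X^+)=I(X)\setminus\{(b,[C])\}$.

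Let $L_J^+$ be the proper transform of $L_J$, and let $E$ be the exceptional divisor of the common blow-up $\widetilde X$. On $\widetilde X$ we have $L_J^+=L_J+aE$, with
\[
E^3=2,\qquad L_J\cdot E^2=-a,\qquad L_J^2\cdot E=0,\qquad c_2(\widetilde X)\cdot E=0.
\]
Moreover, $c_2(\widetilde X)\cdot L_J=c_2(X)\cdot L_J+a$ and $c_2(\widetilde X)\cdot L_J^+=c_2(X^+)\cdot L_J^+-a$. This gives the usual formulas
\[
(L_J^+)^3=L_J^3-a^3,\qquad c_2(X^+)\cdot L_J^+=c_2(X)\cdot L_J+2a .
\]
Thus $\gamma_{X^+}(J)=\gamma_X(J)-w_\beta(J)$, where $\beta$ is the projection of $[C]$.

After $|I(X)|$ flops we arrive at a fibration $X'$ on whose fibers $J$ is nef. Then $G(J)=\gamma_{X'}(J)$ by Lemma~\ref{lem degree}, and the claim follows from \eqref{eq count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rank two}]
The sum in Lemma~\ref{lem wall} is locally finite, so $G$ extends to a continuous function on $\cC$. Note that $w_\beta(J)$ has the sign of $(\beta,J)$. Hence a vector $\beta$ with $(\beta,J_0)>0$ contributes $\frac12c(\beta)(|w_\beta|-w_\beta)$ to $G$. It follows that
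\[
G-\frac14\sum_{(\beta,z_0)=0}c(\beta)\,|w_\beta|
\]
is a polynomial near any $z_0\in\cH$, where the sum now includes both $\beta$ and $-\beta$.

On $\cH$ we have $w_\beta(z)=(\beta,z)^3+(\beta,z)/4$. For $F=\hE f_B$ and $Q(\beta)<0$, formula \eqref{eq polar} gives $a_0(\beta)=c(\beta)$ and $a_1(\beta)=-3c(\beta)/\pi$. So Proposition~\ref{prop analytic} says that
\[
\Phi_M(\hE f_B,z)+8\sqrt2\,\pi\sum_{(\beta,z_0)=0}c(\beta)\,|w_\beta(z)|
\]
is smooth near $z_0$. We conclude that
\[
h(z)=G(z)+\frac{1}{32\sqrt2\,\pi}\,\Phi_M(\hE f_B,z)
\]
is smooth on all of $\cH$.

Let $s$ be the arc length on $\cH\cong\R$. The restriction of a cubic form to $\cH$ is a linear combination of $e^{\pm s}$ and $e^{\pm3s}$. Together with \eqref{eq decomposition} and \eqref{eq eigen} this shows that
\[
\Big(\frac{d^2}{ds^2}-1\Big)\Big(\frac{d^2}{ds^2}-9\Big)h=0
\]
outside a discrete set, and hence everywhere.

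Since $M$ is anisotropic, Pell's equation provides an element $\varepsilon\in\SO(M)$ of infinite order which preserves $\cC$ and acts trivially on $M'/M$. It acts on $\cH$ as a non-zero translation, and it leaves the theta lift invariant. Extended by the identity on $T$, it is an isometry of $\Lambda$ which commutes with $\Gamma_T$. Therefore $\iota_{\varepsilon J}=\iota_J$ and $G(\varepsilon J)=G(J)$. So $h$ is a periodic linear combination of $e^{\pm s}$ and $e^{\pm3s}$, which forces $h=0$. As $Q=1/2$ on $\cH$, this is the assertion.
\end{proof}

\subsection{An identity on the moduli space of polarized K3 surfaces}

We write $\bZ_{2d}$ for the generating series of Heegner divisors on $\cM_{2d}$.

\begin{Theorem}\label{thm universal}
For every $d\geq1$ we have, in $\Pic(\cM_{2d})\otimes\C$,
\[
\gamma=4d\,\CT\Big(\frac{1}{\Delta}\Big(q\frac{d}{dq}-\frac78E_2\Big)\bZ_{2d}\cdot H_d\Big).
\]
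\end{Theorem}

\begin{Remark}
The right-hand side is a finite sum. It equals $4d\,\CT(\vartheta(\bZ_{2d}/\Delta)\cdot H_d)$, because $q\,d\Delta/dq=E_2\Delta$.
\end{Remark}

The proof uses two known results. The first one is the Lefschetz theorem for quasi-projective varieties, see \cite{GM}, Part~II, Section~1.2.
\begin{itemize}
\item[(A)] Let $Y\subset\PP^N$ be a smooth connected locally closed subvariety, and let $S$ be a general linear section of $Y$ of dimension two. Then $H^2(Y,\Q)\to H^2(S,\Q)$ is injective.
\end{itemize}
We apply it to orthogonal modular varieties of dimension $18$ or $19$, embedded by a multiple of $\lambda$. Their Baily--Borel boundary has dimension at most one, so their general linear sections of dimension two and three are smooth and projective.

The second result is a special case of a theorem of Bruinier \cite{Bru}, Theorem~1.1. See also \cite{Mau}, Theorem~3.1.
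\begin{itemize}
\item[(B)] Let $\mathcal P$ be an infinite set of primes not dividing $2d$. There is a Borcherds product of non-zero weight on $\cM_{2d}$ whose divisor is supported on finitely many of the $Z(p,0)$ with $p\in\mathcal P$.
\end{itemize}
Products of this kind were used in \cite{BBK} to reduce an intersection problem to special divisors, and we use them in the same spirit.

\begin{proof}[Proof of Theorem~\ref{thm universal}]
Fix a primitive $J\in\Lambda$ with $Q(J)=d$, and let $K=\Lambda\cap J^\perp$. Choose a component $\cD$ of $\cD_K$ and a torsion-free congruence subgroup $\Gamma\subset\Gamma_K$ preserving it. The variety $Y=\Gamma\backslash\cD$ is smooth, and $Y\to\cM_{2d}$ is finite and surjective. So it suffices to prove the identity on $Y$. Write the difference of its two sides as $\sum_js_j\psi_j$, with $\psi_j\in\Pic(Y)\otimes\Q$ and with complex numbers $s_j$ that are linearly independent over $\Q$. Let $\psi$ be one of the $\psi_j$. We have to show that $\psi=0$.

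Let $\mathcal P$ be the infinite set of primes $p\nmid2d$ such that $-d$ is not a square modulo $p$. By (B) we can write
\begin{equation}\label{eq lambda}
\lambda=\sum_ir_iW_i\qquad\text{in }\Pic(Y)\otimes\Q,
\end{equation}
where each $W_i$ is the image of a divisor $x^\perp\cap\cD$ with $x\in K$ and $-Q(x)=p\in\mathcal P$. Fix such a vector $x$, and let $M$ be the primitive closure of $\Z J+\Z x$ in $\Lambda$. The quadratic form on $M\otimes\Q$ is $da^2-pb^2$. By the choice of $p$, the equation $da^2+c^2=pb^2$ has no primitive integral solution. Hence $M$ satisfies the assumptions of Section~\ref{sec rank two}. Let $\Gamma_x$ be the stabilizer of $x$ in $\Gamma$. Then $Y_M=\Gamma_x\backslash(x^\perp\cap\cD)$ is smooth of dimension $18$, and it maps onto $W_i$ by a finite morphism.

We claim that $c_1(\psi)$ vanishes in $H^2(Y_M,\Q)$. By Theorem~\ref{thm rank two}, Proposition~\ref{prop special} and \eqref{eq pullback}, the two sides of the asserted identity have the same degree on every transversal curve in $Y_M$. Hence $\psi$ has degree zero on these curves. The finitely many Heegner divisors of $Y_M$ with $0<m\leq1$ are the image of a smooth variety $\widetilde Z$, namely of a disjoint union of quotients of divisors $\eta^\perp$. A curve $B$ is transversal if and only if $B\times_{Y_M}\widetilde Z$ is finite and reduced. Let $S_M$ be a general linear section of $Y_M$ of dimension two. By Bertini's theorem $S_M\times_{Y_M}\widetilde Z$ is smooth of dimension one. A second application of Bertini's theorem shows that the general member of any very ample linear system on $S_M$ is transversal. Very ample classes span the N\'eron--Severi group, so $\psi$ is numerically trivial on $S_M$. Hence $c_1(\psi)$ vanishes in $H^2(S_M,\Q)$, and the claim follows from (A).

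Now let $V\supset S$ be general linear sections of $Y$ of dimensions three and two. Each component of $W_i\cap V$ is the image of a complete surface in the corresponding $Y_M$. By the claim and \eqref{eq lambda},
\[
\psi^2\cdot\lambda\cdot V=\sum_ir_i\,\psi^2\cdot W_i\cdot V=0,\qquad \psi\cdot\lambda^2\cdot V=\sum_ir_i\,\psi\cdot\lambda\cdot W_i\cdot V=0 .
\]
The class of $S$ in $V$ is a multiple of $\lambda$, so $\psi^2=\psi\cdot\lambda=0$ on $S$. The Hodge index theorem shows that $\psi$ is numerically trivial on $S$. By (A) we get $c_1(\psi)=0$ in $H^2(Y,\Q)$.

It remains to pass from cohomology to the Picard group. The group $\Gamma$ has Kazhdan's property (T), so $H^1(Y,\Q)=0$. A smooth projective compactification $\overline Y$ then has $H^1(\overline Y,\Q)=0$, and $c_1$ is injective on $\Pic(\overline Y)\otimes\Q$. The kernel of $H^2(\overline Y,\Q)\to H^2(Y,\Q)$ is spanned by the boundary divisors. Hence any extension of $\psi$ to $\overline Y$ is a combination of boundary divisors, and $\psi=0$.
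\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Both sides are continuous and homogeneous of degree three in $J$, and the rational points are dense in $\cN$. So we may assume that $J\in M\cap\cN$ is primitive. Put $d=Q(J)$. By Lemma~\ref{lem degree}, Theorem~\ref{thm universal} and \eqref{eq pullback} we have
\[
\gamma_X(J)=\deg_B\iota_J^*\gamma=4d\,\CT\big(\vartheta((f_X)_J)\cdot H_d\big).
\]
Proposition~\ref{prop special} identifies this number with the theta lift.
\end{proof}

\section{Gromov--Witten potentials and class numbers}\label{sec appl}

In the first two parts of this section $X$ is a regular K3 fibration polarized by $M$ such that $\cN^\circ$ is not empty, and $f=f_X$. If $Q(\beta)<0$ and $c(\beta)\neq0$, then $\beta$ is the projection of a root of some resolved fiber by \eqref{eq polar}. This root or its negative is effective. Hence the walls of $\hE f$, $\vartheta f$ and $\partial f$ do not meet $\cN^\circ$.

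\subsection{The threshold correction}

We write the elements of $\tM=M\oplus U$ as triples $(x,a,b)$, with quadratic form $Q(x)+ab$. To a point $t$ of the tube domain $M\otimes\R+i\cC$ we attach the isotropic vector $\Pi(t)=(t,1,-Q(t))$, and the positive plane spanned by its real and imaginary parts. We have $\rho_{\tM}=\rho_M$. For $F\in\cA_M$ one defines $\Phi_{\tM}(F,t)$ as the constant term at $s=0$ of the meromorphic continuation of
\[
\lim_{R\to\infty}\int_{\cF_R}\langle F(\tau),\Theta_{\tM}(\tau,t)\rangle\,v^{k-s}\frac{du\,dv}{v^2}.
\]
Let $\widetilde\Gamma$ be the group of isometries of $\tM$ which preserve the tube domain and act trivially on $\tM'/\tM$. By \cite{Bo98}, Section~6, the lift is invariant under $\widetilde\Gamma$, and it is real analytic outside the Heegner divisors given by the principal parts of $F^{(0)}$ and $F^{(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm threshold}]
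Let $F$ be $\hE f$ or $\vartheta f$. By \cite{Bo98}, Theorem~7.1, for large $Q(y)$ the difference $\Phi_{\tM}(F,t)-\sqrt{Q(y)}\,\Phi_M(F,y/|y|)$ is the constant term at $s=0$ of
\[
2\sqrt{Q(y)}\sum_{\beta\in M'}\sum_{j\geq1}e\big(j(\beta,\re t)\big)\int_0^\infty\Big(a_0(\beta)+\frac{a_1(\beta)}v\Big)\exp\Big(-\frac{\pi j^2Q(y)}{v}-\frac{\pi v(\beta,y)^2}{Q(y)}\Big)\frac{dv}{v^{s+3/2}}.
\]
The factor of $a_0(0)$ is $2\pi^{-1/2}\Gamma(s+\frac12)(\pi Q(y))^{-s}\zeta(2s+1)$. Its constant term is $-l(y)$, where $l(y)=\log(4\pi Q(y))+\Gamma'(1)$. In all other terms we may put $s=0$ and use the formula
\[
\int_0^\infty e^{-a/v-bv}v^{-3/2}\,dv=\sqrt{\pi/a}\;e^{-2\sqrt{ab}}
\]
and its derivative with respect to $a$. Combining $\beta$ with $-\beta$, we obtain
\begin{equation}\label{eq expansion}
\begin{split}
\Phi_{\tM}(F,t)&=\sqrt{Q(y)}\,\Phi_M(F,y/|y|)-a_0(0)\,l(y)+4\re\sum_{\beta>0}a_0(\beta)\Li_1(q^\beta)\\
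&\quad+\frac{2}{\pi Q(y)}\re\,(1-iD_y)\Big(\frac{a_1(0)}2\zeta(3)+\sum_{\beta>0}a_1(\beta)\Li_3(q^\beta)\Big).
\end{split}
\end{equation}

For $F=\hE f$ we have $a_0=\tilde c$ and $a_1=-3c/\pi$. Thus all terms of \eqref{eq expansion} but the first agree with the corresponding terms in the theorem. By Theorem~\ref{thm main} the first term is $-16\pi\gamma_X(y)/Q(y)$. On the other hand, the imaginary part of $(1-iD_y)L_t^3$ is $2L_y^3$. So the polynomial parts of $F_1$ and $F_0$ contribute
\[
4\pi\,c_2(X)\cdot L_y-\frac{16\pi}{Q(y)}L_y^3=-\frac{16\pi}{Q(y)}\gamma_X(y)
\]
to the right-hand side in the theorem, as required.
\end{proof}

\subsection{Automorphic properties of the potentials}

Let $\square=\sum g^{ab}\partial_a\partial_b$ be the Laplacian of $M$, where $(g^{ab})$ is the inverse of the Gram matrix. We define $\varrho\in M\otimes\Q$ by
\[
(\varrho,J)=\frac{n+3}{48}\,c_2(X)\cdot L_J-\frac1{12}\,\square(L_J^3).
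\]

\begin{Theorem}\label{thm product}
The function $\Psi=\exp\big(\frac{1}{8\pi^2}\square F_0-\frac{n+3}{2}F_1\big)$ is given by
\[
\Psi(t)=e\big((\varrho,t)\big)\prod_{\beta>0}(1-q^\beta)^{Q(\beta)c(\beta)+\frac{n+3}{24}\tilde c(\beta)},
\]
and $\varrho$ is the Weyl vector of $\vartheta f$ for the chamber containing $\cN^\circ$. Consequently, for sufficiently divisible $r$ the power $\Psi^r$ extends to a meromorphic modular form for $\widetilde\Gamma$ of weight $r(n+3)\tilde c(0)/48$, possibly with a character.
\end{Theorem}

\begin{proof}
The product expansion follows from $\square\Li_3(q^\beta)=-8\pi^2Q(\beta)\Li_1(q^\beta)$, and its exponents are the coefficients of $\vartheta f$. For a function $\varphi$ on $\cH$ we have
\[
\square\big(|J|^3\varphi(J/|J|)\big)=|J|\,\big((3(n+2)-\Delta_\cH)\varphi\big)(J/|J|).
\]
Theorem~\ref{thm main} says that $|J|^3\Phi_M(\hE f,J/|J|)=-32\sqrt2\,\pi\,\gamma_X(J)$ on $\cN^\circ$. We apply $\square$ to both sides. Since $\square(Q\ell)=(n+3)\ell$ for every linear form $\ell$, we have $\square\gamma_X(J)=-12(\varrho,J)$. With \eqref{eq decomposition} and \eqref{eq eigen} we find
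\begin{equation}\label{eq weyl}
|J|\,\Phi_M(\vartheta f,J/|J|)=8\sqrt2\,\pi\,(\varrho,J).
\end{equation}
This is the definition of the Weyl vector in \cite{Bo98}, Section~10. The last statement follows from \cite{Bo98}, Theorem~13.3.
\end{proof}

\begin{Example}
The STU model is the Weierstrass model over $\PP^1\times\PP^1$. Here $M=U$ and $f=-2E_4E_6/\Delta$, see \cite{HM,KMPS}. In coordinates with $Q(J)=J_1J_2$ and $J_1\geq J_2>0$ on $\cN$, and for a suitable choice of the $L_J$, one has $L_J^3=2J_2^3$ and $c_2(X)\cdot L_J=24J_1+44J_2$. This gives $(\varrho,J)=2J_1+\frac{11}3J_2$. On the other hand, $\vartheta f=\frac53(j-744)+88$, whose Borcherds product
\[
\big(j(t_1)-j(t_2)\big)^{5/3}\big(\Delta(t_1)\Delta(t_2)\big)^{11/3}
\]
indeed has the leading term $e(2t_1+\frac{11}3t_2)$.
\end{Example}

Let $\Omega$ be the complement in the tube domain of the Heegner divisors given by the principal part of $f$. For $g\in\widetilde\Gamma$ define $j(g,t)$ by $g\Pi(t)=j(g,t)\Pi(gt)$.

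\begin{Theorem}\label{thm monodromy}
The function $F_0$ can be continued analytically along every path in $\Omega$. For $g\in\widetilde\Gamma$ and any choice of branches near $t$ and $gt$, there is a real quadratic form $P$ on $\tM\otimes\R$ such that
\[
j(g,t)^2F_0(gt)=F_0(t)+iP(\Pi(t)).
\]
\end{Theorem}

\begin{Remark}
A transformation law of this shape was derived for the heterotic prepotential by physical arguments in \cite{dWKLL,AFGNT}. We make no claim about the integrality of $P$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm monodromy}]
Let $\phi$ be a holomorphic function on an open subset of the tube domain. We view it as a homogeneous function of degree two on the cone $Q=0$ in $\tM\otimes\C$, by assigning the value $\phi(t)$ to $\Pi(t)$. Then $\phi\circ g$ corresponds to $j(g,t)^2\phi(gt)$. Choose locally a holomorphic extension $\tilde\phi$ to $\tM\otimes\C$ which is homogeneous of degree two, and put
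\[
A_\phi=\frac12\Big(\operatorname{grad}\tilde\phi-\frac{\square_{\tM}\tilde\phi}{n+3}\,\Pi\Big)
\]
at a point $\Pi$ of the cone. Two extensions differ by $Q\chi$ with $\chi$ of degree zero. On the cone we have $\operatorname{grad}(Q\chi)=\chi\Pi$ and $\square_{\tM}(Q\chi)=(n+3)\chi$. So $A_\phi$ is independent of the extension, and $\phi\mapsto A_\phi$ commutes with isometries. Using the extension $\tilde\phi(x,a,b)=a^2\phi(x/a)$ and the formula $(\Pi(t),\Pi(t'))=-Q(t-t')$ we compute
\begin{equation}\label{eq A}
\big(A_\phi(t),\Pi(t')\big)=\phi(t)-\frac12D_{t-t'}\phi(t)+\frac{Q(t-t')}{2(n+3)}\,\square\phi(t).
\end{equation}

By \eqref{eq expansion} and \eqref{eq weyl} we have $\Phi_{\tM}(\vartheta f,t)=-4\log|\Psi(t)|-\frac{n+3}{24}\tilde c(0)\,l(y)$. Subtracting $\frac{n+3}{24}$ times the identity of Theorem~\ref{thm threshold} gives
\[
\Phi_{\tM}(\partial f,t)=\frac{n+3}{4\pi^2Q(y)}\re\big(F_0-iD_yF_0\big)-\frac1{2\pi^2}\re\square F_0 .
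\]
In view of \eqref{eq A} with $t'=\overline t$, this says that $\phi=F_0$ solves the equation
\begin{equation}\label{eq invariant}
\re\frac{(A_\phi,\overline\Pi)}{(\Pi,\overline\Pi)}=\frac{\pi^2}{n+3}\,\Phi_{\tM}(\partial f,t).
\end{equation}
If $\phi$ is a local solution, then so is $\phi\circ g$ for $g\in\widetilde\Gamma$.

Multiply the right-hand side of \eqref{eq invariant} by $2(\Pi,\overline\Pi)$. The result is real analytic on $\Omega$. Hence every point of $\Omega$ lies in a ball $W$ on which it equals $h(t,\overline t)$, where $h(t,t')$ is holomorphic for $t$ and $\overline{t'}$ in $W$. A germ $\phi$ at $t_0\in W$ solves \eqref{eq invariant} if and only if
\begin{equation}\label{eq polarized}
\big(A_\phi(t),\Pi(t')\big)+\big(\Pi(t),\overline{A_\phi(\overline{t'})}\big)=h(t,t')
\end{equation}
near $(t_0,\overline{t_0})$. Choose $n+3$ values of $t'$ near $\overline{t_0}$ for which the vectors $\Pi(t')$ form a basis of $\tM\otimes\C$. Then \eqref{eq polarized} shows that $A_\phi$ extends holomorphically to $W$. Hence so does $\phi=(A_\phi,\Pi)$, and the extension is again a solution. Covering a path by such balls, we obtain the analytic continuation of $F_0$.

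Finally, let $\phi$ be the difference of two solutions near a point. It satisfies \eqref{eq polarized} with $h=0$. The same choice of basis shows that $A_\phi(t)=S\,\Pi(t)$ for a constant endomorphism $S$ of $\tM\otimes\C$. Then \eqref{eq polarized} gives $(Sx,x')+(x,\overline Sx')=0$ for all $x,x'$. Thus $(Sx,x)$ is purely imaginary for real $x$, and $\phi(t)=(S\,\Pi(t),\Pi(t))$ has the asserted form.
\end{proof}

\subsection{Hurwitz class numbers}

We finish with the formula from the introduction. For square-free $d$, the generating series of the class numbers of level $d$ is a mock modular form of weight $3/2$. Its shadow is $-\sqrt d/8\pi$ times the sum of the images of $\theta_d$ under the Atkin--Lehner involutions, see \cite{Fu} and \cite{BS}, Example~4.2. For $d=1$ this is Zagier's Eisenstein series, and we can take $H_1=\sum_{N\geq0}H(N)q^{N/4}\e_N$, where $H(0)=-1/12$.

\begin{proof}[Proof of Theorem~\ref{thm prime}]
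Both Atkin--Lehner involutions of level $p$ fix $\theta_p$. By \cite{GKZ}, Section~I.1, the class number of level $p$ and discriminant $-N$ is $H(N)+pH(N/p^2)$, where $H$ is zero unless its argument is an integer congruent to $0$ or $3$ modulo $4$. Hence we can take
\[
H_p=\frac12\sum_{r\bmod 2p}\ \sum_{\substack{N\geq0\\N\equiv-r^2\,(4p)}}\big(H(N)+pH(N/p^2)\big)q^{N/4p}\e_r .
\]
The term $H(N/p^2)$ vanishes for $0<N\leq4p$. By Theorem~\ref{thm universal}, the class $4\gamma$ is a sum of the $Z(m,r)$, each multiplied by the coefficient of $q^{-m}\e_r$ in
\[
16p\,\Big(\frac m\Delta-\frac{7E_2}{8\Delta}\Big)H_p .
\]
We have $1/\Delta=q^{-1}+24+O(q)$ and $E_2/\Delta=q^{-1}+O(q)$. So the coefficient is zero for $m>1$. For $m=D_r/4p<1$ it is $(2D_r-7p)H(4p-D_r)$, and for $m=1$ it is $-p(p+1)/12$. For $m=0$ it is $-7p\,H(4p)$, and $Z(0,0)=-\lambda$.
\end{proof}

The same computation with $H_1$ gives, on $\cM_2$,
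\begin{equation}\label{eq degree two}
4\gamma=7\lambda-\tfrac16Z(1,0)-\tfrac{10}3Z(\tfrac14,1).
\end{equation}

\begin{Example}\label{ex pencils}
We test these formulas on four classical families, compare \cite{MP}, Section~6. In each of them $\deg\lambda=1$ and $\deg U_1=0$, and $\deg Z(1,0)$ is the number of nodal fibers. The last column is computed from \eqref{eq gamma}.
\begin{center}
\begin{tabular}{l|c|c|c|c}
family & $d$ & $\deg Z(1,0)$ & $\deg U_2$ & $4\deg\gamma$\\ \hline
double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,6)$ & $1$ & $150$ & $0$ & $-18$\\
pencil of quartics in $\PP^3$ & $2$ & $108$ & $0$ & $-40$\\
pencil of cubic sections of a quadric in $\PP^4$ & $3$ & $98$ & $0$ & $-70$\\
pencil of quadric sections of a cubic in $\PP^4$ & $3$ & $78$ & $1$ & $-60$
\end{tabular}
\end{center}
The divisors $Z(m,r)$ with $0<m<1$ do not meet the first three families. In the fourth family, each of the five singular quadrics gives two pencils of plane cubics, so that $\deg Z(3/4,3)=10$. Using $H(3)=1/3$, $H(8)=1$ and $H(12)=4/3$, formula \eqref{eq degree two} and Theorem~\ref{thm prime} give the values
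\[
7-25,\qquad 14-54,\qquad 28-98,\qquad 28-78-10,
\]
which agree with the table.
\end{Example}

\end{document}
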